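\documentclass[a4paper,12pt]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}
\title{Rational Orthonormal Bases of Specht Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be a partition of $n$ with $d$ diagonal boxes and let $s$ be the binary digit sum of $n$. We prove that the invariant form of the Specht module $S^\lambda$ lies in the $(d-s)$-th power of the fundamental ideal of the Witt ring. Consequently, all but $n^{O(\log n)}$ irreducible representations of $\Sn$ can be written with matrices that are both rational and orthogonal. For an arbitrary $\lambda$, we decide in time polynomial in $n$ whether such matrices exist.
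\end{abstract}

\section{Introduction}
Let $V$ be an absolutely irreducible $\Q G$-module of dimension $f$ for a finite group $G$. It carries a positive definite $G$-invariant symmetric bilinear form, unique up to a scalar. We call $V$ \textit{rationally orthogonal} if it is afforded by a homomorphism
\[ G\to \mathrm{O}_f(\Q)=\{M\in\Q^{f\times f}\mid M^{\mathsf T}M=1\}. \]
This happens exactly when some multiple of the invariant form has an orthonormal basis over $\Q$. By the Hasse--Minkowski theorem, the obstructions are the determinant of the form and its Hasse invariants at the various primes.

The problem of finding these invariants for the representations of finite groups is studied in \cite{Nebe}. Much of the later work concerns the determinant, see \cite{NebeParker} and \cite{Atlas}.

A basic case is that of the Specht modules $S^\lambda$ of the symmetric group $\Sn$. Young gave two constructions of their matrices, see \cite[Chapter 3]{JamesKerber}. His seminormal form is rational, but in general not orthogonal. His orthogonal form involves the square roots of the numbers $k^2-1$, for $k$ up to the size of the largest hook. This raises the question for which $\lambda$ both properties can be had at once.

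For $\lambda=(n-1,1)$ one is asking for a regular simplex with $n$ vertices in $\Q^{n-1}$. Schoenberg \cite{Schoenberg} showed that it exists if and only if $n$ is an odd square, a multiple of $4$, or an even sum of two squares. For general $\lambda$ the determinant was found by James and Murphy \cite{JamesMurphy}. We know of no counterpart of their result for the Hasse invariants. These can be written down from the seminormal form, but only as products over all pairs of standard tableaux.

Let $d(\lambda)$ be the number of diagonal boxes of $\lambda$ and let $s(n)$ be the number of ones in the binary expansion of $n$. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item If $d(\lambda)\geq s(n)+3$, then $S^\lambda$ is rationally orthogonal. This leaves at most $n^{2s(n)+4}$ of the $e^{\Theta(\sqrt n)}$ partitions of $n$.
\item For every $\lambda$, the rational isometry class of the invariant form can be computed in time polynomial in $n$. In particular, so can the answer to the question above.
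\item A bound of logarithmic size is needed in (i): there is a constant $c>0$ and there are infinitely many $\lambda$ with $d(\lambda)\geq c\log n$ for which $S^\lambda$ is not rationally orthogonal.
\end{enumerate}
We do not obtain a closed list of the exceptional partitions, and we do not claim that the constant $3$ in (i) is optimal.

Statement (i) comes from a result that is valid over any field of characteristic different from $2$, and for the semisimple Iwahori--Hecke algebras of $\Sn$ as well: the Witt class of the invariant form lies in $I^{d(\lambda)-s(n)}$, where $I$ is the fundamental ideal. This lifts to the Witt ring the fact that $2^{d(\lambda)-s(n)}$ divides $\dim S^\lambda$, which follows from work of Macdonald \cite{Macdonald}.

For the proof we write the Witt class as a matrix entry of $U^n$, where $U$ is an operator that adds a box to a partition. The coefficients of $U$ lie in the Witt ring. We then place $U$ in a class of operators that is closed under squaring, so that $U^n$ is a product of only $s(n)$ members of this class.

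\section{Witt rings}
This section collects the facts on symmetric bilinear forms that are needed later. Our reference is \cite{Lam}.

Let $K$ be a field of characteristic different from $2$. We write $W(K)$ for its Witt ring, $\qf{a}$ for the class of the one-dimensional form with value $a\in K^\times$, and $I=I(K)$ for the ideal of even-dimensional classes. Thus
\[ 2\in I \quad\text{and}\quad \qf{a}\in 1+I \ \text{ for all } a\in K^\times. \]
Two non-degenerate forms of equal dimension are isometric if and only if they have the same class. So a form of dimension $f$ has an orthonormal basis if and only if its class is the integer $f$. For any ideal $J$ of a ring $R$, we put $J^m:=R$ when $m\leq 0$.

\begin{proposition}[see {\cite[Chapter VI, \S 3]{Lam}}]
\label{NumberFields}
Let $K$ be a number field. An element of $I(K)^3$ is zero if its signature vanishes at every real place of $K$. In particular, $I(\Q)^3=8\Z$, and $I(K)^3=0$ if $K$ has no real place.
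\end{proposition}

We say that a positive definite form $\beta$ over $\Q$ is \textit{standard up to scaling} if $a\beta$ has an orthonormal basis for some rational $a>0$.

\begin{lemma}
\label{ModCube}
Let $\beta$ and $\beta'$ be positive definite forms over $\Q$ of dimensions $f$ and $f'$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta\in I^3$, then $\beta$ has an orthonormal basis.
\item If $\beta-\beta'\in I^3$, then $\beta=\beta'+(f-f')$ in $W(\Q)$. Moreover, $\beta$ is standard up to scaling if and only if $\beta'$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{NumberFields}, an element of $I(\Q)^3$ is equal to its signature. This proves (i). In (ii) it gives $\qf{a}\beta-\qf{a}\beta'=f-f'$ for every $a>0$, and both claims follow.
\end{proof}

For $\beta=\qf{a_1}+\dots+\qf{a_f}$ and a prime $p$, the \textit{Hasse invariant} is the product of Hilbert symbols $h_p(\beta):=\prod_{i<j}(a_i,a_j)_p$.

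\begin{lemma}
\label{Criterion}
A positive definite form $\beta$ over $\Q$ of dimension $f$ and determinant $\delta$ is standard up to scaling if and only if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $f$ is odd and $h_p(\delta\beta)=1$ for all primes $p$.
\item $f\equiv 0 \bmod 4$, $\delta$ is a square and $h_p(\beta)=1$ for all primes $p$.
\item $f\equiv 2 \bmod 4$, $\delta$ is a square and $h_p(\beta)=1$ for all primes $p\equiv 1\bmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compare $\beta$ with the form $f\cdot\qf{a}$, which has determinant $a^f$ and Hasse invariants $(a,-1)_p^{f(f-1)/2}$, and apply the Hasse--Minkowski theorem. For odd $f$ the square class of $a$ must be that of $\delta$. For $f\equiv 0 \bmod 4$ the invariants do not depend on $a$. For $f\equiv 2\bmod 4$, note that $(a,-1)_p=1$ whenever $p\equiv 1\bmod 4$. Conversely, under the conditions in (iii) let $a$ be the product of the odd primes with $h_p(\beta)=-1$. Then $(a,-1)_p=h_p(\beta)$ for all odd $p$, and also for $p=2$ by Hilbert reciprocity.
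\end{proof}

\section{Invariant forms of Specht modules}
Here we diagonalize the invariant form of a Specht module in such a way that the entry belonging to a tableau is built up one box at a time.

Let $n$ be a positive integer and $q\in K^\times$. Put $[k]:=1+q+\dots+q^{k-1}$ and assume that $[k]\neq 0$ for $1\leq k\leq n$. The Iwahori--Hecke algebra $\mathcal H_n(q)$ over $K$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It is split semisimple, and $\mathcal H_n(1)=K\Sn$. Its simple modules are the Specht modules $S^\lambda$ for $\lambda\vdash n$.

Let $\Std(\lambda)$ be the set of standard tableaux of shape $\lambda$ and let $f^\lambda:=|\Std(\lambda)|$. The \textit{content} of the box in row $i$ and column $j$ is $j-i$. We write $c_t(k)$ for the content of the box containing $k$ in the tableau $t$.

\begin{proposition}[seminormal form, see \cite{DipperJames} and {\cite[Section 3.3]{Mathas}}]
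\label{Seminormal}
Up to a scalar, $S^\lambda$ has a unique non-degenerate symmetric bilinear form for which all $T_i$ are self-adjoint. It has an orthogonal basis $(v_t)_{t\in\Std(\lambda)}$ whose norms $\gamma_t$ satisfy the following. Suppose that $k$ lies in a higher row of $t$ than $k+1$, and that exchanging these entries gives a standard tableau $t'$. Then
\[ \gamma_{t'}=\frac{q[\rho-1][\rho+1]}{[\rho]^2}\,\gamma_t,\qquad \rho:=c_t(k)-c_t(k+1). \]
\end{proposition}
In this situation $2\leq\rho\leq n-1$. Any two elements of $\Std(\lambda)$ are linked by a sequence of such exchanges and their inverses.

For a partition $\mu$ of size at most $n$, we use the set of \textit{beads}
\[ X(\mu):=\{\mu_i+n-i\mid 1\leq i\leq n\}\subseteq\Omega:=\{0,1,\dots,2n-1\}. \]
Adding a box of content $c$ to $\mu$ moves the bead at $x=c+n-1$ to the free position $x+1$. Since $\mu_i+n-i\geq n$ if and only if $\mu_i\geq i$, we have
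\begin{equation}
\label{Durfee}
d(\mu)=|X(\mu)\setminus X(\emptyset)|.
\end{equation}
A tableau $t\in\Std(\lambda)$ is the same as a sequence $X(\emptyset)=X_0,X_1,\dots,X_n=X(\lambda)$, in which $X_k$ arises from $X_{k-1}$ by moving one bead $x_k$ to $x_k+1$.

\begin{definition}
Let $R$ be a commutative ring and $y=(y_1,y_2,\dots)$ a sequence in $R$. We put
\[ w_y(t):=\prod_{k=1}^n\ \prod_{\substack{z\in X_{k-1}\\ z<x_k}} y_{x_k-z}
\qquad\text{and}\qquad Z_\lambda(y):=\sum_{t\in\Std(\lambda)}w_y(t). \]
\end{definition}

\begin{lemma}
\label{FormAsSum}
Let $R=W(K)$. Put $y_g:=\qf{q^g[g][g+1]}$ for $g<n$ and $y_g:=1$ for $g\geq n$. Then $S^\lambda$ has an invariant form $\beta_\lambda$ with a diagonalization whose entries are the $w_y(t)$. In particular, $\beta_\lambda=Z_\lambda(y)$ in $W(K)$.
\end{lemma}
\begin{proof}
Let $t,t',k,\rho$ be as in Proposition \ref{Seminormal}. In steps $k$ and $k+1$ both tableaux move the same two beads $x>x'$, where $x-x'=\rho$. The tableau $t$ moves $x$ first, and $t'$ moves $x'$ first. All other steps contribute equally to $w_y(t)$ and $w_y(t')$. So does the move of $x'$, since the beads below $x'$ are unchanged. When $x$ moves, the other bead is at distance $\rho$ in $t$ and at distance $\rho-1$ in $t'$. Hence
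\[ w_y(t')=y_{\rho-1}\,y_\rho^{-1}\,w_y(t)=\qf{q[\rho-1][\rho+1]}\,w_y(t). \]
The classes $\qf{\gamma_t}$ obey the same recursion. They therefore agree with the $w_y(t)$ after rescaling the form.
\end{proof}

\begin{example}
Let $\lambda=(2,1)$, $K=\Q$ and $q=1$. The two tableaux have weights $y_1^2y_2^2y_3$ and $y_1^3y_2y_3$. As $y_1=\qf{2}$, $y_2=\qf{6}$ and $y_3=1$, we find $\beta_\lambda=\qf{1}+\qf{3}$. This is the form of the hexagonal lattice, up to scaling, and $S^{(2,1)}$ is not rationally orthogonal.
\end{example}

\section{Operators on beads}
\label{SectionOperators}
We now study the sums $Z_\lambda(y)$ by means of fermionic creation and annihilation operators, see for instance \cite{MJD}. For the whole section we fix a commutative ring $R$, an ideal $J$ of $R$ with $2\in J$, and elements $y_g\in 1+J$.

Let $\mathcal F$ be the exterior algebra of the free $R$-module with basis $(e_x)_{x\in\Omega}$. It has the basis $(e_X)_{X\subseteq\Omega}$, where $e_X$ is the product of the $e_x$ with $x\in X$ in increasing order. Let $\psi_x^*$ be left multiplication by $e_x$ and let $\psi_x$ be the contraction with the dual basis vector. These operators square to zero. Any two of them anticommute, except that $\psi_x\psi_x^*+\psi_x^*\psi_x=1$.

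The operator $\nu_x:=\psi_x^*\psi_x$ fixes $e_X$ if $x\in X$ and kills it otherwise. The operator $\psi_{x+1}^*\psi_x$ moves a bead from $x$ to $x+1$ without a change of sign, and gives zero if this move is impossible.

\begin{definition}
A \textit{monomial of order $k\geq 0$} is an operator
\[ \psi^*_{a_1}\cdots\psi^*_{a_k}\,\psi_{b_k}\cdots\psi_{b_1},\qquad a_1<\dots<a_k,\quad b_1<\dots<b_k. \]
Its \textit{degree} is $\sum_i(a_i-b_i)$. For $r\geq 0$, let $\A_r$ be the set of all linear combinations of monomials in which each monomial of order $k$ has its coefficient in $J^{k-r}$.
\end{definition}
The monomials are linearly independent over $R$, as they belong to the usual basis of the Clifford algebra $\mathrm{End}_R(\mathcal F)$.

\begin{lemma}
\label{Monomials}
Let $m$ and $m'$ be monomials of orders $k$ and $k'$.
\begin{enumerate}[label=(\roman*)]
\item $mm'$ is an integral combination of monomials of order at most $k+k'$.
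\item $mm'-m'm$ is an integral combination of monomials of order less than $k+k'$.
\item $m^2$ is equal to $0$ or to $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the anticommutation rules to bring the factors of $mm'$ into the order required of a monomial. Each use of the constant term in $\psi_x\psi_x^*=1-\psi_x^*\psi_x$ removes one factor of each kind. This gives (i). The part of order $k+k'$ is obtained by letting all factors anticommute. It is the same for $mm'$ and $m'm$, since both monomials have an even number of factors. This gives (ii).

If the sets $\{a_i\}$ and $\{b_i\}$ of $m$ differ, then some $a_i$ is not among the $b_j$. The factor $\psi^*_{a_i}$ then anticommutes with all other factors of $m$, so $m^2=0$. If the two sets agree, then $m=\nu_{a_1}\cdots\nu_{a_k}$ is an idempotent.
\end{proof}

Part (i) shows that $\A_r\A_{r'}\subseteq\A_{r+r'}$. We also have $J\A_{r+1}\subseteq\A_r$ by definition. The crucial point is that squares behave better than arbitrary products.

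\begin{proposition}
\label{Squaring}
If $A\in\A_1$, then $A^2\in\A_1$. Consequently $A^n\in\A_{s(n)}$.
\end{proposition}
\begin{proof}
Write $A=\sum_i\alpha_im_i$, where $m_i$ is a monomial of order $k_i$ and $\alpha_i\in J^{k_i-1}$. Then
\[ A^2=\sum_i\alpha_i^2m_i^2\;+\;2\sum_{i<j}\alpha_i\alpha_jm_im_j\;+\;\sum_{i<j}\alpha_i\alpha_j(m_jm_i-m_im_j). \]
The first sum lies in $\A_1$ by Lemma \ref{Monomials}(iii). The second term lies in $2\A_2\subseteq J\A_2\subseteq\A_1$. In the third sum we have $\alpha_i\alpha_j\in J^{k_i+k_j-2}$, and by Lemma \ref{Monomials}(ii) the commutator only involves monomials of order at most $k_i+k_j-1$. So this sum lies in $\A_1$ too.

By induction $A^{2^j}\in\A_1$ for all $j\geq0$, and $A^n$ is a product of $s(n)$ such powers.
\end{proof}

\begin{definition}
We define the operator
\[ U:=\sum_{x=0}^{2n-2}\psi_{x+1}^*\psi_x\prod_{0\leq z<x}\bigl(1+(y_{x-z}-1)\nu_z\bigr). \]
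\end{definition}
Thus $U$ moves one bead $x$ a step upwards and records a factor $y_{x-z}$ for each bead $z$ below it. It follows that $Z_\lambda(y)$ is the coefficient of $e_{X(\lambda)}$ in $U^ne_{X(\emptyset)}$.

\begin{theorem}
\label{TableauSum}
We have $U\in\A_1$, and $Z_\lambda(y)\in J^{d(\lambda)-s(n)}$ for every $\lambda\vdash n$.
\end{theorem}
\begin{proof}
Multiplying out, $U$ is a sum of terms
\[ \prod_{z\in B}(y_{x-z}-1)\cdot\psi_{x+1}^*\psi_x\prod_{z\in B}\nu_z,\qquad B\subseteq\{0,\dots,x-1\}. \]
Such a term is a monomial of order $|B|+1$ with a coefficient in $J^{|B|}$. Hence $U\in\A_1$, and $U^n\in\A_{s(n)}$ by Proposition \ref{Squaring}.

A monomial of order $k$ sends $e_{X(\emptyset)}$ either to zero or to some $\pm e_X$ with $|X\setminus X(\emptyset)|\leq k$. By \eqref{Durfee}, only monomials of order at least $d(\lambda)$ contribute to $Z_\lambda(y)$. Their coefficients in $U^n$ lie in $J^{d(\lambda)-s(n)}$.
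\end{proof}

\begin{remark}
Take $R=\Z$, $J=2\Z$ and all $y_g=1$. Then $U$ corresponds to multiplication by the power sum $p_1$ on symmetric functions, and Theorem \ref{TableauSum} says that $f^\lambda$ is divisible by $2^{d(\lambda)-s(n)}$. Proposition \ref{Squaring} extends the classical congruence $p_k^2\equiv p_{2k}\bmod 2$, which also underlies the divisibility results for character values in \cite{PelSound}. Its proof is modelled on the fact that the square of a derivation is a derivation in characteristic $2$, see \cite[Chapter V]{Jacobson}.
\end{remark}

\section{Orthonormal bases of Specht modules}
Lemma \ref{FormAsSum} and Theorem \ref{TableauSum}, applied to $R=W(K)$ and $J=I(K)$, yield our main result.

\begin{theorem}
\label{Main}
Let $K$ be a field of characteristic different from $2$ and let $q\in K^\times$ with $[k]\neq0$ for $1\leq k\leq n$. For every $\lambda\vdash n$, the non-degenerate invariant forms of the $\mathcal H_n(q)$-module $S^\lambda$ lie in $I(K)^{d(\lambda)-s(n)}$.
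\end{theorem}

We spell out what this means in three settings.

\subsection*{Symmetric groups}
\begin{corollary}
\label{Symmetric}
If $d(\lambda)\geq s(n)+3$, then the $\Q\Sn$-module $S^\lambda$ is rationally orthogonal. At most $n^{2s(n)+4}$ partitions of $n$ violate this inequality.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{Main} and Lemma \ref{ModCube}(i). A partition is determined by the set of arm lengths and the set of leg lengths of its diagonal boxes. If $d(\lambda)\leq d$, each of these is a non-empty subset of $\{0,\dots,n-1\}$ with at most $d$ elements, and there are at most $n^d$ such subsets.
\end{proof}

\begin{example}
If $n$ is a power of $2$, the corollary applies to every partition whose diagram contains a $4\times4$ square. For $\lambda=(4,4,4,4)$ we obtain an irreducible representation $\mathfrak S_{16}\to\mathrm O_{24024}(\Q)$.
\end{example}

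\subsection*{Weyl groups of type $B_n$}
The simple rational modules $S^{(\lambda,\mu)}$ of the Weyl group of type $B_n$ are indexed by pairs $\lambda\vdash a$, $\mu\vdash b$ with $a+b=n$.

\begin{corollary}
If $d(\lambda)+d(\mu)\geq s(n)+3$, then $S^{(\lambda,\mu)}$ is rationally orthogonal.
\end{corollary}
\begin{proof}
The module is induced from $S^\lambda\otimes S^\mu$, regarded as a module for the subgroup of type $B_a\times B_b$ on which the sign changes act by scalars $\pm1$. It therefore has a positive definite invariant form of class $\binom na\beta_\lambda\beta_\mu$. The exponent of $2$ in $\binom na$ is $s(a)+s(b)-s(n)$. By Theorem \ref{Main} the class lies in $I^{d(\lambda)+d(\mu)-s(n)}$, and Lemma \ref{ModCube}(i) applies.
\end{proof}

\subsection*{Generic Iwahori--Hecke algebras}
Let $u$ be an indeterminate, $K=\Q(u)$ and $q=u^2$.

\begin{corollary}
If $d(\lambda)\geq s(n)+4$, then $S^\lambda$ has a basis over $\Q(u)$ in which all $T_i$ act by symmetric matrices.
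\end{corollary}
\begin{proof}
By \cite[\S 5]{Milnor} there is an exact sequence
\[ 0\to W(\Q)\to W(\Q(u))\xrightarrow{(\partial_\pi)}\bigoplus_\pi W(\Q[u]/(\pi))\to0, \]
where $\pi$ runs over the monic irreducible polynomials. The residue map $\partial_\pi$ sends $I^4$ into $I^3$, and it kills $\qf{h}$ for every polynomial $h$ prime to $\pi$.

Up to squares, the diagonal entries of $\beta_\lambda$ are products of polynomials $[k]=1+u^2+\dots+u^{2k-2}$. So $\partial_\pi\beta_\lambda$ can only be non-zero if $\pi$ divides some $[k]$. In that case $\Q[u]/(\pi)$ has no real place. Since $\beta_\lambda\in I^4$, Proposition \ref{NumberFields} gives $\partial_\pi\beta_\lambda=0$ here as well.

Hence $\beta_\lambda$ comes from $W(\Q)$ and equals its specialization at $u=0$. There all $[k]$ become $1$, so $\beta_\lambda=f^\lambda$ and $\beta_\lambda$ has an orthonormal basis. In such a basis the self-adjoint operators $T_i$ have symmetric matrices.
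\end{proof}

\section{On the remaining partitions}
From now on $K=\Q$ and $q=1$. We first show that the operators of Section \ref{SectionOperators} determine $\beta_\lambda$ efficiently for every partition. We then construct exceptions with many diagonal boxes.

We will twice use the fact that a partition of size less than $2e$ has at most one hook of length $e$, see \cite[Section 2.7]{JamesKerber}.

\begin{proposition}
\label{Algorithm}
Given $\lambda\vdash n$, one can compute in time polynomial in $n$ a diagonal form $\beta'$ of dimension $O(n^2)$, with positive integral entries at most $n^2$, such that
\[ \beta_\lambda=\beta'+(f^\lambda-\dim\beta')\quad\text{in } W(\Q). \]
In the same time one can decide whether $S^\lambda$ is rationally orthogonal.
\end{proposition}
\begin{proof}
Take an indeterminate $\eta_p$ for each prime $p\leq n$. Let $R$ be the quotient of $\Z[\eta_p\mid p\leq n]$ by the cube of the ideal generated by $2$ and the $\eta_p$, and let $J$ be the image of that ideal. Then $J^3=0$, and an element of $R$ is described by $O(n^2)$ integers modulo $8$. The assignment $\eta_p\mapsto\qf{p}-1$ defines a ring homomorphism $R\to W(\Q)/I^3$.

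For $g<n$, let $y_g\in1+J$ be the product of the $1+\eta_p$ over the primes that divide $g(g+1)$ to an odd power. Let $y_g=1$ for $g\geq n$. By Lemma \ref{FormAsSum}, the element $Z_\lambda(y)$ maps to $\beta_\lambda$ modulo $I^3$.

Each $U^{2^j}$ lies in $\A_1$. As $J^3=0$, it is a combination of the $O(n^6)$ monomials of order at most $3$, and only those of degree $2^j$ occur. The operators $U^{2^j}$ with $2^j\leq n$ can therefore be computed in polynomial time by repeated squaring.

Write $n=2^{j_1}+\dots+2^{j_s}$ with $j_1>\dots>j_s$. Then $Z_\lambda(y)$ is a sum over the sequences $(m_1,\dots,m_s)$, with $m_i$ a monomial occurring in $U^{2^{j_i}}$, for which
\[ m_1\cdots m_s\,e_{X(\emptyset)}=\pm e_{X(\lambda)}. \]
Let $k_i\geq1$ be the order of $m_i$. The contribution of the sequence lies in $J^{\sum_i(k_i-1)}$, so we may assume that at most two of the $k_i$ exceed $1$.

Choose $m_1,m_2,\dots$ in turn, working backwards from $\lambda$. Once $m_1,\dots,m_{i-1}$ are chosen, we have reached a well-defined partition of size $2^{j_i}+\dots+2^{j_s}<2\cdot2^{j_i}$. Undoing a monomial $m_i$ of order $1$ lowers one bead by $2^{j_i}$, that is, it removes a rim hook of length $2^{j_i}$. There is at most one way to do so. Hence only $O(s^2n^{12})$ sequences have to be examined, and $Z_\lambda(y)$ is found in polynomial time.

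The image of $Z_\lambda(y)$ is an integral combination of the classes $\qf{1}$, $\qf{p}$ and $\qf{pp'}$ with primes $p,p'\leq n$. Since $8\in I^3$, we may move its coefficients into $\{1,\dots,8\}$. This gives a positive definite form $\beta'$ with $\beta_\lambda-\beta'\in I^3$. The number $f^\lambda$ is given by the hook length formula, and Lemma \ref{ModCube}(ii) yields the stated equation. By the same lemma, it remains to apply Lemma \ref{Criterion} to $\beta'$. Only the prime $2$ and the primes $p\leq n$ need to be tested.
\end{proof}

For an integer vector $a=(a_1,\dots,a_r)$ with non-negative sum $|a|$, put
\[ F(a):=|a|!\,\det\Bigl(\frac1{(a_i-i+j)!}\Bigr)_{1\leq i,j\leq r}, \]
where $1/k!=0$ for $k<0$. If $a$ is a partition, then $F(a)=f^a$.

\begin{lemma}
\label{Periodic}
Fix a vector $\tau$ of non-negative integers and a power $M$ of $2$ with $M>|\tau|$. For $x\geq0$, the parity of $F(x,\tau)$ depends only on $x$ modulo $M$.
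\end{lemma}
\begin{proof}
Expanding the determinant writes $F(x,\tau)$ as a signed sum of multinomial coefficients. Each of them is an integer independent of $x$ times a binomial coefficient $\binom{x+|\tau|}{k}$ with $k\leq|\tau|<M$. These binomial coefficients have period $M$ modulo $2$ by Lucas' theorem.
\end{proof}

Let $h_{ic}$ be the hook length of $\lambda$ in row $i$ and column $c$, and let $\varepsilon_i$ be the $i$-th unit vector. We need the determinant only modulo squares.

\begin{theorem}[see \cite{JamesMurphy}]
\label{JM}
If $f^\lambda$ is even, then the determinant of $\beta_\lambda$ is the square class of
\[ \prod_{i<j}\ \prod_{c=1}^{\lambda_j}\,(h_{ic}h_{jc})^{F(\lambda+h_{jc}(\varepsilon_i-\varepsilon_j))}. \]
\end{theorem}

\begin{proposition}
\label{Exceptions}
There is a constant $C$ with the following property. For every $d\geq2$ there is a partition $\lambda$ of size at most $C^d$ with $d(\lambda)\geq d$ such that $S^\lambda$ is not rationally orthogonal.
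\end{proposition}
\begin{proof}
Let $\mu$ be the partition with $d$ diagonal boxes whose $i$-th diagonal hook has length $4^{d+1-i}$ and leg length $2(d-i)$. By the Murnaghan--Nakayama rule, the character of $S^\mu$ takes the value $\pm1$ on a permutation of cycle type $(4^d,\dots,4)$. This permutation has $2$-power order, so $f^\mu$ is odd. We have $|\mu|<M:=4^{d+1}$ and
\[ \mu_1-\mu_2=3\cdot4^{d-1}-3=2p_0-1,\qquad\text{where } p_0:=3\cdot2^{2d-3}-1 \text{ is odd}. \]
Hence $\kappa:=(\mu_1-p_0,\mu_2,\mu_3,\dots)$ is a partition with $\kappa_1-\kappa_2=p_0-1$.

By Linnik's theorem \cite{Linnik}, the least prime in a reduced residue class is bounded by a fixed power of the modulus. So there is a prime $p\equiv p_0+M \bmod 2M$ with $M<p\leq M^{O(1)}$. Consider the partitions
\[ \lambda:=(\kappa_2+p-1,\ \kappa_1+1,\ \kappa_3,\dots)\qquad\text{and}\qquad\sigma:=(\kappa_1+p,\ \kappa_2,\ \kappa_3,\dots) \]
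of $n=|\kappa|+p<2p$. Then $d(\lambda)\geq d$ and $n\leq C^d$ for an absolute constant $C$. By Lemma \ref{Periodic}, we have modulo $2$
\[ f^\sigma\equiv f^\mu\equiv1\qquad\text{and}\qquad f^\lambda\equiv F(\kappa_1,\kappa_1+1,\kappa_3,\dots)=0, \]
because the last determinant has two equal rows.

Column $c=\kappa_2+1$ of $\lambda$ has exactly two boxes, with $h_{1c}=p$ and $h_{2c}=p_0$. Since $n<2p$, no other hook length of $\lambda$ is divisible by $p$. Furthermore $\lambda+p_0(\varepsilon_1-\varepsilon_2)=\sigma$. The exponent of $p$ in Theorem \ref{JM} is therefore the odd number $f^\sigma$. So $\beta_\lambda$ has even dimension and non-square determinant, and by Lemma \ref{Criterion} it is not standard up to scaling.
\end{proof}

Corollary \ref{Symmetric} and Propositions \ref{Algorithm} and \ref{Exceptions} together give the statements announced in the introduction.

\begin{theorem}
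Let $\lambda\vdash n$. Whether $S^\lambda$ can be written with rational orthogonal matrices is decidable in time polynomial in $n$. The answer is positive whenever $d(\lambda)\geq s(n)+3$, and thus for all but $n^{O(\log n)}$ partitions of $n$. The threshold $s(n)+3$ cannot be replaced by any function that is $o(\log n)$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Atlas} T. Breuer, G. Nebe and R. Parker, \textit{An atlas of orthogonal representations}, in: The Computer Algebra System OSCAR, Springer, 2025.
\bibitem{DipperJames} R. Dipper and G. James, \textit{Blocks and idempotents of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) 54 (1987), 57--82.
\bibitem{Jacobson} N. Jacobson, \textit{Lie Algebras}, Interscience, 1962.
\bibitem{JamesKerber} G. James and A. Kerber, \textit{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.
\bibitem{JamesMurphy} G. D. James and G. E. Murphy, \textit{The determinant of the Gram matrix for a Specht module}, J. Algebra 59 (1979), 222--235.
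\bibitem{Lam} T. Y. Lam, \textit{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.
\bibitem{Linnik} Yu. V. Linnik, \textit{On the least prime in an arithmetic progression, I and II}, Mat. Sbornik N.S. 15 (1944), 139--178 and 347--368.
\bibitem{Macdonald} I. G. Macdonald, \textit{On the degrees of the irreducible representations of symmetric groups}, Bull. London Math. Soc. 3 (1971), 189--192.
\bibitem{Mathas} A. Mathas, \textit{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.
\bibitem{Milnor} J. Milnor, \textit{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970), 318--344.
\bibitem{MJD} T. Miwa, M. Jimbo and E. Date, \textit{Solitons}, Cambridge Tracts in Math. 135, Cambridge University Press, 2000.
\bibitem{Nebe} G. Nebe, \textit{Invariants of orthogonal $G$-modules from the character table}, Experiment. Math. 9 (2000), 623--629.
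\bibitem{NebeParker} G. Nebe and R. Parker, \textit{Orthogonal stability}, J. Algebra 614 (2023), 362--391.
\bibitem{PelSound} S. Peluse and K. Soundararajan, \textit{Almost all entries in the character table of the symmetric group are multiples of any given prime}, J. Reine Angew. Math. 786 (2022), 45--53.
\bibitem{Schoenberg} I. J. Schoenberg, \textit{Regular simplices and quadratic forms}, J. London Math. Soc. 12 (1937), 48--55.
\end{thebibliography}
\end{document}
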